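\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\begin{center}
\boldmath
{\Large\bf Self-Calibration of $B^0_s\to J/\psi\phi$:\\[0.2cm]
The Penguin Phase Shift without Flavour Symmetry}
\unboldmath

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Penguin contributions shift the $B^0_s$--$\bar B^0_s$ mixing phase measured in
$B^0_s\to J/\psi\phi$. At present the shift is taken from $b\to d$ control
channels, which leaves an error of first order in $SU(3)$ breaking and requires
further dynamical assumptions. We show that it can be determined in the
$\mu^+\mu^-K^+K^-$ final state itself. The tails of the $J/\psi$ interfere with
the axial $b\to s\mu^+\mu^-$ amplitude, which has a single weak phase. From this
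interference and the usual observables on the peak we derive, for generic
amplitudes, a closed formula for the shift in each polarization state. It holds
to all orders in QCD and uses no flavour symmetry, form factors or charm-loop
model. A second formula obtains the shift from an untagged asymmetry, and we
show that its normalization is also fixed by data. The method assumes that
$C_{10}$ has no new phase. Its gain is in the theoretical error only: we
estimate an idealized statistical error of 20\,mrad for $300\,{\rm fb}^{-1}$ at
LHCb, which is larger than that of the $SU(3)$ method.
\end{abstract}

\section{Introduction}\label{sec:intro}
The $B^0_s$--$\bar B^0_s$ mixing phase $\phi_s$ is small and precisely predicted
in the Standard Model (SM), and is therefore a good place to look for New
Physics (NP). Its best measurements come from
$B^0_s\to J/\psi[\to\mu^+\mu^-]\phi[\to K^+K^-]$. For each polarization state
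$f\in\{0,\parallel,\perp\}$ they give $\phi_s+\Delta\phi_s^f$, where
$\Delta\phi_s^f$ is caused by doubly Cabibbo-suppressed penguin amplitudes.
A small NP phase can be identified only if this shift is known.

Faller, Fleischer and Mannel \cite{FFM} proposed to obtain $\Delta\phi_s^f$ from
$B^0_s\to J/\psi\bar K^{*0}$. Their strategy needs the $SU(3)$ flavour symmetry,
its extension to the singlet component of the $\phi$, the neglect of exchange
and penguin annihilation topologies, and factorized amplitude ratios. The
mixing-induced CP asymmetry of $B^0_d\to J/\psi\rho^0$ \cite{RF99,DBF,DBFM}
removes the last of these inputs but keeps the other three. It gives the best
present value, $\Delta\phi_s=(5.0\pm4.6)$\,mrad \cite{LHCb-rho}. The error from
$SU(3)$ breaking has to be assigned through scenarios. One such estimate is
2\,mrad \cite{DBFM}, while a wider scan moves the central value between $-7.8$
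and $+7.8$\,mrad \cite{LHCb-rho}. Calculations \cite{LWX,FNW} replace the
symmetry by estimates of hadronic matrix elements; Ref.~\cite{FNW} obtains
bounds of about $1^\circ$ in this way. The shift could also be inferred
indirectly, by comparison with a separate measurement of $\phi_s$ in tree decays
to open charm \cite{tree}.

Here we show that $\Delta\phi_s^f$ can be measured without any of the four
inputs, and without a second decay channel. It suffices to extend the angular
analysis to dimuon masses on both sides of the $J/\psi$. There the resonance
interferes with the amplitude of the semileptonic operator $O_{10}$, which is
free of penguin pollution and serves as a phase reference. Our main results are
the exact expression (\ref{main}) and the untagged formula (\ref{untagged}).

Several ingredients are known. The forward--backward CP asymmetry was proposed
as a probe of the phase of $C_{10}$ in Ref.~\cite{BHI}. CP-odd angular terms were
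shown to survive in untagged samples in Refs.~\cite{KSSS,BHP}, and the time
dependence of $B_s\to\phi\ell^+\ell^-$ was worked out in Refs.~\cite{BHP,DGV}.
The enhancement of CP asymmetries near charmonium resonances was studied in
Refs.~\cite{Blake,BFKS}. LHCb has fitted the full dimuon spectrum of
$B^0_d\to K^{*0}\mu^+\mu^-$ for the strong phases of the resonances
\cite{LHCb-nl} and for the weak phases of $C_9$ and $C_{10}$ \cite{LHCb-cp}, using
form factors and a model of the non-local amplitudes. These studies aim at the
semileptonic couplings. We use the interference in the opposite direction, to
measure the weak phase of the charmonium amplitude, and prove that all hadronic
unknowns can be eliminated.

Section~\ref{sec:rev} reviews what is measured on the peak.
Section~\ref{sec:contr} derives the two formulae, and Section~\ref{sec:illu}
gives an example and the statistical reach. The remaining corrections are the
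subject of Section~\ref{sec:uncert}, and Section~\ref{sec:concl} concludes. The
angular distribution is derived in Appendix~\ref{app}.

\boldmath
\section{Review of $B^0_s\to J/\psi\phi$}\label{sec:rev}
\unboldmath
\subsection{Structure of the Decay Amplitudes}
We choose phases such that $\lambda_t\equiv V_{ts}V_{tb}^*$ is real and
$CP|B^0_s\rangle=|\bar B^0_s\rangle$. The amplitudes for $B^0_s$ and $\bar B^0_s$
to decay into $(J/\psi\phi)_f$ are denoted by $R_f$ and $\eta_f\bar R_f$, with
the CP eigenvalues $\eta_0=\eta_\parallel=1$ and $\eta_\perp=-1$. In the notation
of Ref.~\cite{FFM}, and up to a common constant, the SM gives
\begin{equation}\label{ampl}
\begin{split}
R_f&=e^{+i\phi_s^{\rm SM}/2}{\cal A}_f
\left[1+\epsilon a_fe^{i\theta_f}e^{+i\gamma}\right],\\
\bar R_f&=e^{-i\phi_s^{\rm SM}/2}{\cal A}_f
\left[1+\epsilon a_fe^{i\theta_f}e^{-i\gamma}\right].
\end{split}
\end{equation}
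Here $\phi_s^{\rm SM}=2\arg(-V_{cs}V_{cb}^*/\lambda_t)\approx-37$\,mrad,
$\epsilon=0.053$, $\gamma$ is the usual angle of the unitarity triangle, and
${\cal A}_f$ and $a_fe^{i\theta_f}$ are CP-conserving hadronic parameters. The
penguin shift is defined by
\begin{equation}\label{Phi}
\Phi_f\equiv\arg(R_f/\bar R_f)=\phi_s^{\rm SM}+\Delta\phi_s^f .
\end{equation}

\subsection{Time-dependent Observables}
We neglect CP violation in mixing. The light and heavy mass eigenstates are then
proportional to $|B^0_s\rangle\pm e^{-i\chi}|\bar B^0_s\rangle$, where
\begin{equation}
\chi\equiv\phi_s-\phi_s^{\rm SM}
\end{equation}
is the NP mixing phase. A general state is written as
$g_1|B^0_s\rangle+g_2e^{-i\chi}|\bar B^0_s\rangle$. Mesons produced as $B^0_s$
and $\bar B^0_s$ evolve into $g=(g_+,g_-)$ and $g=(g_-,g_+)$, respectively, with
\begin{equation}
g_\pm=\tfrac12\left(e^{-iM_{\rm L}t-\Gamma_{\rm L}t/2}\pm
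e^{-iM_{\rm H}t-\Gamma_{\rm H}t/2}\right).
\end{equation}
Every angular coefficient is a Hermitian form $F(g)=\sum_{jk}g_jg_k^*F_{jk}$. Its
time dependence is
\begin{equation}\label{time}
\begin{split}
F(t)=\tfrac12e^{-\Gamma_st}\Bigl[&(F_{11}+F_{22})\cosh\frac{\Delta\Gamma_st}{2}
+2\re F_{12}\,\sinh\frac{\Delta\Gamma_st}{2}\\
&\pm(F_{11}-F_{22})\cos\Delta M_st\pm2\im F_{12}\,\sin\Delta M_st\Bigr],
\end{split}
\end{equation}
where the upper signs refer to an initial $B^0_s$, $\Gamma_s$ is the average
width, $\Delta\Gamma_s=\Gamma_{\rm H}-\Gamma_{\rm L}$ and
$\Delta M_s=M_{\rm H}-M_{\rm L}$. Since $\Delta\Gamma_s$ is non-zero and its sign
is known \cite{LHCb-sign}, a tagged analysis measures the whole matrix $F_{jk}$.
The sum $F_{11}+F_{22}$ needs no tagging.

\subsection{Impact of Penguin Contributions}\label{ssec:peak}
It is convenient to collect the amplitudes into the complex vectors
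\begin{equation}\label{rdef}
\bv r_1=(R_0,R_\parallel,iR_\perp),\qquad
\bv r_2=e^{-i\chi}\,\hat\eta\,(\bar R_0,\bar R_\parallel,i\bar R_\perp),
\end{equation}
with $\hat\eta={\rm diag}(1,1,-1)$. The state $g$ decays with the amplitude
$\bv r(g)=g_1\bv r_1+g_2\bv r_2$. Scalar and vector products will not include
complex conjugation.

The six angular terms on the peak give $\re[r_a(g)r_b(g)^*]$ for the components
$a,b=1,2,3$ of $\bv r(g)$ (see Appendix~\ref{app}). The terms with $a=b$ fix each
linear form $r_a(g)$ up to a phase. For $a=1,2$, the forms $r_a(g)$ and $r_3(g)$
are linearly independent, because CP violation is observed to be small and they
are close to multiples of $g_1+g_2$ and $g_1-g_2$. Hence $r_a(g)r_3(g)^*$ takes
all complex values, and its real part fixes the relative phase. The peak
therefore determines $\bv r_1$ and $\bv r_2$ up to one common phase. In
particular it gives
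\begin{equation}\label{peakobs}
\phi_f^{\rm eff}=\chi+\Phi_f=\phi_s+\Delta\phi_s^f,\qquad
\hat A_{\rm D}^f=\frac{|R_f|^2-|\bar R_f|^2}{|R_f|^2+|\bar R_f|^2}.
\end{equation}

It cannot give more. The replacement
\begin{equation}\label{RI}
R_f\to e^{i\omega}R_f,\qquad\bar R_f\to e^{-i\omega}\bar R_f,\qquad
\chi\to\chi-2\omega
\end{equation}
multiplies both $\bv r_j$ by $e^{i\omega}$ and is thus unobservable, although it
changes every $\Delta\phi_s^f$ by $2\omega$. This is a case of reparametrization
invariance \cite{BS}. We shall break it through interference with an amplitude
of known weak phase.

\boldmath
\section{The $J/\psi$ Tails as a Control Region}\label{sec:contr}
\unboldmath
\subsection{Structure of the Decay Amplitudes}\label{ssec:assume}
Consider $B^0_s\to\mu^+\mu^-K^+K^-$ with dimuon mass squared $q^2$, and with the
kaons in a $P$ wave of fixed invariant mass. We work at first order in
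$G_{\rm F}$ and lowest order in QED, treat the $J/\psi$ as narrow, and keep all
orders in QCD. The muons are produced by their vector or their axial current,
with transversity amplitudes $V_f$ and $X_f$. For the $\bar B^0_s$ these are
$\eta_f\bar V_f$ and $\eta_f\bar X_f$, where the bar reverses the weak phases.

Four-quark and dipole operators reach the muons only through a photon. All
charm and up-quark loops, as well as exchange and annihilation topologies, are
therefore contained in $V_f$. With $y\equiv q^2-m_\psi^2$, we have
\begin{equation}\label{pole}
V_f=\frac{R_f}{y+im_\psi\Gamma_\psi}+V_f^{\rm reg}(q^2),
\end{equation}
and likewise for $\bar V_f$. The residue factorizes into the
$B^0_s\to(J/\psi\phi)_f$ amplitude and CP-conserving decay factors, which we
absorb into ${\cal A}_f$. The remainders $V_f^{\rm reg}$ and
$\bar V_f^{\rm reg}$ are assumed only to be smooth near $y=0$. Their sizes and
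their strong and weak phases are arbitrary.

The axial amplitude comes only from the local operator
$O_{10}\propto(\bar b_{\rm L}\gamma_\mu s_{\rm L})(\bar\mu\gamma^\mu\gamma_5\mu)$.
Its coefficient is $\lambda_tC_{10}$, with $C_{10}$ real in the SM \cite{BBL}.
Since QCD conserves CP, it follows that
\begin{equation}\label{ref}
\bar X_f=X_f .
\end{equation}
This relation takes the place of the $SU(3)$ relations of Ref.~\cite{FFM}. From
now on $X_f$ denotes the value at $y=0$, and we treat it as an unknown complex
number. The counterparts of (\ref{rdef}) are
\begin{equation}\label{xdef}
\bv x_1=(X_0,X_\parallel,iX_\perp),\qquad
\bv x_2=e^{-i\chi}\,\hat\eta\,\bv x_1 ,
\end{equation}
and we set $\bv x(g)=g_1\bv x_1+g_2\bv x_2$.

\subsection{Observables}
The angular distribution has three terms that change sign when the two muons are
interchanged. We show in Appendix~\ref{app} that their coefficients form a vector
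$\bv w$ that contains only vector--axial interference. For
$|y|\gg m_\psi\Gamma_\psi=2.9\times10^{-4}\,{\rm GeV}^2$, (\ref{pole}) implies
\begin{equation}\label{wpole}
\bv w=\frac{\bv z(g)}{y}+\mbox{smooth terms},\qquad
\bv z(g)=\im\left[\bv r(g)\times\bv x(g)^*\right].
\end{equation}
The $1/y$ term changes sign across the resonance, and its coefficient does not
depend on $V_f^{\rm reg}$. Through (\ref{time}), its time dependence gives the
vectors
\begin{equation}\label{Zdef}
\bv Z_{jk}=\frac1{2i}\left(\bv r_j\times\bv x_k^*-\bv r_k^*\times\bv x_j\right),
\qquad j,k\in\{1,2\}.
\end{equation}
These are the only new observables that we need. The natural width of the
$J/\psi$ does not have to be resolved, since the pole term equals the continuum
in size only at $|y|\approx0.4\,{\rm GeV}^2$, about 60\,MeV from the peak (see
Section~\ref{ssec:stat}).

\subsection{Exact Determination of the Shift}\label{ssec:exact}
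The common phase of the $\bv r_j$ may be fixed at will, because (\ref{xdef}) and
(\ref{Zdef}) are unchanged if all $\bv r_j$ and $\bv x_j$ are multiplied by the
same phase. We can thus regard the $\bv r_j$ as known. We require that
\begin{equation}\label{cond1}
\det(\bv r_j,\bv r_1^*,\bv r_2^*)\neq0\quad(j=1,2),\qquad
\bv x_1\notin{\rm span}\{\bv r_1,\hat\eta\,\bv r_2\}.
\end{equation}
These conditions fail only on a set of amplitudes of measure zero.

The first step is to find $\bv c_j\equiv\bv r_j\times\bv x_j$. When (\ref{Zdef})
is multiplied by $\bv r_j$, its first term drops out. Reordering the remaining
triple product, we obtain
\begin{equation}\label{ceq}
\bv r_1^*\cdot\bv c_j=2i\,\bv r_j\cdot\bv Z_{j1},\qquad
\bv r_2^*\cdot\bv c_j=2i\,\bv r_j\cdot\bv Z_{j2},\qquad
\bv r_j\cdot\bv c_j=0,
\end{equation}
with no sum over $j$. For each $j$ these are three linear equations with measured
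coefficients. By the first condition in (\ref{cond1}), they determine $\bv c_j$
uniquely.

Next we choose a vector $\bv k_1$ with
$\bv k_1\cdot\bv r_1=\bv k_1\cdot\hat\eta\,\bv r_2=0$ and set
$\bv k_2=\hat\eta\,\bv k_1$. In general one can take
$\bv k_1=\bv r_1\times\hat\eta\,\bv r_2$; if this product vanishes, there is a
whole plane of choices. Since $\bv k_j\cdot\bv r_j=0$, we have
$\bv k_j\times\bv c_j=(\bv k_j\cdot\bv x_j)\,\bv r_j$. The numbers
\begin{equation}\label{nu}
\nu_j\equiv\frac{\bv r_j^*\cdot(\bv k_j\times\bv c_j)}{\bv r_j^*\cdot\bv r_j}
=\bv k_j\cdot\bv x_j
\end{equation}
are therefore measurable. The second condition in (\ref{cond1}) says precisely
that $\bv k_1$ can be chosen with $\nu_1\neq0$, so it can be checked on the data.

Finally, (\ref{xdef}) and $\hat\eta^2=1$ give $\nu_2=e^{-i\chi}\nu_1$. Together
with (\ref{Phi}) and (\ref{peakobs}), this yields
\begin{equation}\label{main}
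\boxed{\;\Delta\phi_s^f=\phi_f^{\rm eff}-\phi_s^{\rm SM}
+\arg\frac{\nu_2}{\nu_1}\;}
\end{equation}
for all three polarization states. Apart from the CKM phase $\phi_s^{\rm SM}$,
the right-hand side contains only observables of the $\mu^+\mu^-K^+K^-$ final
state. We have not expanded in $\epsilon a_f$ or $\chi$, and there is no discrete
ambiguity. The NP phase $\chi=\arg(\nu_1/\nu_2)$ does not even require
$\phi_s^{\rm SM}$.

The penguin parameters follow as well. Solving (\ref{ampl}) for them gives
\begin{equation}\label{atheta}
\epsilon a_fe^{i\theta_f}=\frac{\xi_f-1}{e^{i\gamma}-\xi_fe^{-i\gamma}},\qquad
\xi_f\equiv\sqrt{\frac{1+\hat A_{\rm D}^f}{1-\hat A_{\rm D}^f}}\;
e^{i\Delta\phi_s^f}.
\end{equation}

\subsection{The Shift from an Untagged Asymmetry}\label{ssec:untagged}
A second formula is useful for two reasons. Tagging is costly at a hadron
collider. Moreover, in the CP-conserving limit the determinants in (\ref{cond1})
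have modulus $4|R_0R_\parallel R_\perp\sin(\delta_\parallel-\delta_0)|$, where the
$\delta_f$ are the strong phases of the $R_f$. The measured difference is
$3.146\pm0.061\pm0.052$ \cite{LHCb-phis}, so the system (\ref{ceq}) is close to
singular. We now derive a formula that stays regular at
$\delta_\parallel-\delta_0=\pi$ and needs no tagging for its CP-violating signal
in the tails.

Let $U_f=|U_f|e^{i\delta_f}\equiv(R_f+\bar R_f)/2$, and write
\begin{equation}
R_f=U_f(1+i\tau_f),\qquad\bar R_f=U_f(1-i\tau_f).
\end{equation}
Then $\tau_f=\tan[(\Phi_f-i\,{\rm artanh}\,\hat A_{\rm D}^f)/2]$. Up to terms of
third order in CP violation,
\begin{equation}\label{tau}
2\tau_f=\Phi_\perp+d_f,\qquad
d_f\equiv\phi_f^{\rm eff}-\phi_\perp^{\rm eff}-i\hat A_{\rm D}^f ,
\end{equation}
where the $d_f$ are known from the peak. For $f\in\{0,\parallel\}$ we define the
CP-conserving quantities
\begin{equation}
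P_f=U_fX_\perp^*,\qquad Q_f=U_\perp X_f^*,\qquad K_f=P_f+Q_f^* ,
\end{equation}
and in addition $K_3=\im(U_0X_\parallel^*-U_\parallel X_0^*)$. If the components
of (\ref{Zdef}) are labelled as
$\bv Z_{jk}=(-Z^\parallel_{jk},Z^0_{jk},Z^3_{jk})$, direct substitution gives the
exact relations
\begin{align}
D_f\equiv Z^f_{11}+Z^f_{22}&=-2\im(\tau_fP_f+\tau_\perp Q_f),\label{D}\\
Z^f_{11}-Z^f_{22}&=2\re K_f,\label{ReK}\\
Z^f_{12}&=e^{i\chi}\left[-i\im K_f+\im(\tau_fP_f-\tau_\perp Q_f)\right],
\label{ImK}\\
Z^3_{11}+Z^3_{22}&=2K_3 .\label{K3}
\end{align}
The CP-odd observable $D_f$ is untagged and does not depend on the mixing phase.
Inserting (\ref{tau}) into (\ref{D}), we find
\begin{equation}\label{untagged}
\boxed{\;\phi_s^{\rm SM}+\Delta\phi_s^\perp=
-\frac{D_f+\im(d_fP_f+d_\perp Q_f)}{\im(P_f+Q_f)}\;}
\end{equation}
for either choice of $f$, up to third-order terms. The other two shifts are
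$\Delta\phi_s^f=\Delta\phi_s^\perp+\re d_f$.

The denominator requires a strong phase between the resonance and the local
amplitude. For $B^0_d\to J/\psi K^{*0}$, LHCb finds $-1.92\pm0.05$\,rad in the
longitudinal state \cite{LHCb-nl}, which is close to the optimal value. We use
this number only as a guide to the sensitivity.

\subsection{Normalization from the Data}\label{ssec:norm}
It remains to find $P_f$ and $Q_f$. We count $\chi$ and $\tau_f$ as first-order
quantities. Up to second-order terms, (\ref{ReK})--(\ref{K3}) then give $K_0$,
$K_\parallel$ and $K_3$, with $\im K_f=-\im Z^f_{12}$. To the same accuracy, the
peak gives $\vec U=(U_0,U_\parallel,U_\perp)$ up to a common phase, because
$U_f^2=R_f\bar R_f/(1+\tau_f^2)$. For a narrow $\phi$, time-reversal invariance
makes $\vec X=(X_0,X_\parallel,X_\perp)$ real, once the common phase of the $\phi$
line shape is removed from all amplitudes.

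We introduce the real vector $\vec m=\re\vec U\times\im\vec U$. It satisfies
$\vec m\cdot\vec U=0$ and has $m_3=\im(U_0^*U_\parallel)$. The data fix $P_f$ and
$Q_f$ uniquely provided that
\begin{equation}\label{cond2}
\vec m\cdot\vec X\neq0,\qquad
\sin^2(\delta_\parallel-\delta_0)+\sin^2(\delta_0+\delta_\perp)\neq0 .
\end{equation}

To prove this, suppose that $e^{i\alpha}\vec U$ and a real vector $\vec X'$ give
the same $K_0$, $K_\parallel$ and $K_3$, and put
$\vec Y=e^{-i\alpha}\vec X'-\vec X$. Equality of the $K_f$ means
$U_fY_\perp^*+U_\perp^*Y_f=0$, so that
\begin{equation}\label{Y}
\vec Y=(\mu U_0,\;\mu U_\parallel,\;-\mu^*U_\perp)
\end{equation}
for some complex $\mu$. Equality of $K_3$ then means $m_3\re\mu=0$. It follows
that
\begin{equation}
\vec m\cdot\vec Y=\mu\,\vec m\cdot\vec U-2U_\perp m_3\re\mu=0 .
\end{equation}
Thus $e^{-i\alpha}\,\vec m\cdot\vec X'=\vec m\cdot\vec X\neq0$. Both scalar
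products are real, so $e^{i\alpha}=\pm1$ and $\vec Y$ is real. For $\mu\neq0$,
the reality of (\ref{Y}) would make both sines in (\ref{cond2}) vanish. Hence
$\mu=0$, and the two solutions differ at most by a common sign of $\vec U$ and
$\vec X$, which cancels in $P_f$ and $Q_f$.

The same argument applies to an infinitesimal variation, for which
$\vec Y=\delta\vec X-i\,\delta\alpha\,\vec X$, and shows that the Jacobian has
full rank. Second-order errors in the inputs therefore cause second-order errors
in $P_f$ and $Q_f$, and third-order errors in (\ref{untagged}).

The conditions (\ref{cond2}) allow $\delta_\parallel-\delta_0=\pi$, where the
solution is explicit. Let $\rho_f=U_f/U_\perp$ and $\zeta=U_\perp X_\perp$, so that
\begin{equation}\label{PQ}
P_f=\rho_f\zeta,\qquad Q_f=(K_f-\rho_f\zeta)^*=(X_f/X_\perp)\,\zeta .
\end{equation}
Since $\rho_0/\rho_\parallel$ is now real,
$L\equiv K_0-(\rho_0/\rho_\parallel)K_\parallel$ is a real multiple of $\zeta^*$.
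Then $\im(K_0L^*)=\im(\rho_0\zeta L^*)$, which gives
\begin{equation}\label{zeta}
\zeta=L^*\,\frac{\im(K_0L^*)}{\im(\rho_0L^{*2})}.
\end{equation}

In an early analysis it would be more economical to take $\vec X$ from lattice
QCD and $C_{10}$. The normalization only multiplies a phase of about 40\,mrad, so
a 5\% error on it costs 2\,mrad. The argument above shows that this input can be
dropped as the data improve.

\section{A Numerical Example}\label{sec:illu}
\subsection{Extraction of the Shift}
We use the benchmark of Ref.~\cite{FFM}, namely $a_f=0.4$, $\theta_f=220^\circ$
and $\gamma=65^\circ$, for which $\Delta\phi_s^f=-29.5$\,mrad and
$\hat A_{\rm D}^f=0.0250$. In arbitrary units we take
\begin{equation}
\begin{split}
\vec U&=\left(0.72\,e^{-i110^\circ},\;0.48\,e^{i70^\circ},\;
0.50\,e^{i85^\circ}\right),\\
\vec X&=(0.65,\,-0.60,\,-0.45).
\end{split}
\end{equation}
These values are illustrative. They reproduce the measured polarization fractions
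\cite{LHCb-phis} approximately and have $\delta_\parallel-\delta_0=\pi$. An
experiment would find $\rho_0=1.44\,e^{-i195^\circ}$ and
$\rho_0/\rho_\parallel=-1.5$ on the peak, and
\begin{equation}
K_0=0.1391-0.0193\,i,\quad K_\parallel=-0.1000+0.0959\,i,\quad D_0=0.04527
\end{equation}
in the tails.

From these observables we get $L=0.125\,e^{i95^\circ}$. Equations (\ref{zeta})
and (\ref{PQ}) then give $\zeta=0.225\,e^{-i95^\circ}$ and
$P_0+Q_0=0.1391+0.6282\,i$, and (\ref{untagged}) becomes
\begin{equation}
\phi_s^{\rm SM}+\Delta\phi_s^\perp=-\frac{0.04527-0.00348}{0.6282}
=-66.5\,\mbox{mrad}.
\end{equation}
With $\phi_s^{\rm SM}=-37.0$\,mrad, the input shift is recovered. If the
$-29.5$\,mrad were instead a NP mixing phase, the peak would look the same, but
the tails would give $D_0=0.027$.

\subsection{Statistical Reach}\label{ssec:stat}
For an estimate of the sensitivity we use a simplified model. All amplitudes have
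polarization fractions $(\frac12,\frac14,\frac14)$ with the same relative signs,
and we set $\Delta\Gamma_s=\hat A_{\rm D}^f=0$. The vector amplitude is
$v=Re^{i(\delta\pm\Phi/2)}/y+N$ and the axial one is $X$, with real constants $R$,
$N$ and $X$. They are normalized such that $n(y)=|v|^2+X^2$ is the number of
events per unit of $q^2$. To first order in $\Phi$, the untagged event density is
\begin{equation}
\frac1{\langle E\rangle}\left[n(y)\,E-\Phi\,\frac{RX\sin\delta}{y}\,O\right],
\end{equation}
where $E$ and $O$ are the even and odd angular functions of Appendix~\ref{app}.
If each event is weighted with $O/[y\,n(y)]$, the averages (\ref{averages}) give
\begin{equation}\label{sigma}
\frac1{\sigma_\Phi^2}=
\frac{\langle O^2\rangle^2}{\langle E\rangle\langle O^2E\rangle}
\int_{-\infty}^{\infty}dy\,\frac{R^2X^2\sin^2\delta}{y^2\,n(y)}
=\frac{7\pi}{18}\,\frac{RX^2\sin^2\delta}{\sqrt{X^2+N^2\sin^2\delta}} .
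\end{equation}

For $N_\psi$ events in the peak, $R^2=N_\psi m_\psi\Gamma_\psi/\pi$. In the two
$q^2$ bins next to the $J/\psi$, the differential branching ratio of
$B^0_s\to\phi\mu^+\mu^-$ relative to that of $B^0_s\to J/\psi\phi$ is
$3.1\times10^{-5}$ and $4.7\times10^{-5}\,{\rm GeV}^{-2}$ \cite{LHCb-rare}. Their
mean and ${\rm BR}(J/\psi\to\mu^+\mu^-)=0.0596$ give
$N^2+X^2=6.5\times10^{-4}N_\psi\,{\rm GeV}^{-2}$. The width of the interference
region is thus $R/\sqrt{N^2+X^2}\approx0.4\,{\rm GeV}^2$. Taking $N^2=X^2$ and
$\delta=-110^\circ$, we obtain
\begin{equation}
\sigma_\Phi\approx86/\sqrt{N_\psi}.
\end{equation}

Scaling the 349\,000 events in $6\,{\rm fb}^{-1}$ of Ref.~\cite{LHCb-phis} to
$300\,{\rm fb}^{-1}$ gives about 20\,mrad. This figure is optimistic: it ignores
backgrounds and resolution, and it takes the normalization and the smooth terms
as known. Matching the present 4.6\,mrad of the $SU(3)$ method would need at least
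$3.5\times10^8$ events in this model. At the planned LHCb luminosities, the method
is therefore an independent check of the $SU(3)$ result and cannot replace it.

\section{Theoretical Uncertainties}\label{sec:uncert}
\subsection{Standard-Model Corrections}
The derivation contains no expansion in $m_s$, $1/m_b$, $1/N_c$ or $\alpha_s$. We
have not calculated the effects omitted in Section~\ref{sec:contr}, and what
follows are order-of-magnitude estimates.

If all decay amplitudes had the weak phase of $\lambda_t$, CP symmetry would force
$D_f$ and $d_f$ to vanish, whatever corrections were included. Each correction to
(\ref{untagged}) is therefore multiplied by a CP-violating factor of order
$2|V_{us}V_{ub}/\lambda_t|\approx40$\,mrad. The relevant small parameters are
\begin{itemize}
\item $\alpha_{\rm em}/\pi\approx2\times10^{-3}$, for radiation and two-photon
exchange;
\item $m_\psi\Gamma_\psi/(0.4\,{\rm GeV}^2)\sim10^{-3}$, for the $J/\psi$ width;
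\item $m_\psi^2/M_Z^2\sim10^{-3}$, for $Z$ exchange between charm quarks and muons;
\item $\Gamma_\phi/m_\phi\approx4\times10^{-3}$, for the reality of $\vec X$, which
is not used in (\ref{main}).
\end{itemize}
We thus expect errors of order 0.1\,mrad. They may be enhanced by QED logarithms,
or if (\ref{cond1}) or (\ref{cond2}) is only marginally satisfied. CP violation in
mixing is of order $10^{-5}$ in the SM. The muon mass and a $K^+K^-$ $S$ wave do
not bias $\bv w$, as explained in Appendix~\ref{app}.

\subsection{New Physics in the Decay}
Neither the determination of $\chi$ nor that of $\Phi_f$ uses the form
(\ref{ampl}). Both remain valid with arbitrary CP-violating NP in four-quark
operators, dipole operators and $C_9$. In particular, a new phase in
$b\to c\bar cs$ decay is separated from one in mixing, which a $b\to d$ control
channel cannot achieve. Real NP contributions to $C_{10}$ and to its
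chirality-flipped partner are also allowed, since they preserve (\ref{ref}).

We do assume the absence of scalar and tensor muon couplings, and of a new phase
in the axial amplitude. If $X_f/\bar X_f=e^{2i\varphi}$, the method returns
$\Phi_f-2\varphi$ and $\chi+2\varphi$. A non-zero value of the latter would still
establish NP, but would not locate it in mixing.

\subsection{Internal Consistency Checks}
The choices $f=0$ and $f={\parallel}$ in (\ref{untagged}) must agree. An analysis
at the $\psi(2S)$, which has its own penguin parameters, must give the same
$\chi$. Furthermore, the first two components of $\bv x(g)$ vanish for
$g=(1,-e^{i\chi})$, and so does the third component of $\bv z(g)$. This gives the
exact relation
\begin{equation}
Z^3_{11}+Z^3_{22}=2\re\left(e^{-i\chi}Z^3_{12}\right),
\end{equation}
which tests (\ref{ref}). Finally, (\ref{atheta}) can be compared with the penguin
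parameters of $B^0_s\to J/\psi\bar K^{*0}$ and $B^0_d\to J/\psi\rho^0$. The
difference measures the combined effect of $SU(3)$ breaking and of the topologies
neglected in those strategies.

\section{Conclusions}\label{sec:concl}
The penguin shift of $B^0_s\to J/\psi\phi$ cannot be observed on the $J/\psi$
peak, but it can be observed in the tails. Their interference with the axial
semileptonic amplitude determines $\Delta\phi_s^f$, $a_f$ and $\theta_f$ for each
polarization state. The flavour symmetry, the singlet assumption and the neglect
of topologies on which present determinations rest are replaced by one
short-distance property, the reality of $C_{10}$. The error of first order in
$SU(3)$ breaking is thereby removed, and no hadronic matrix element has to be
calculated.

We have not obtained a smaller numerical error on $\Delta\phi_s$, and the method
will be limited by statistics for the foreseeable future. The next step is a
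detector-level study of the muon forward--backward moments within about 200\,MeV
of the $J/\psi$ mass.

\appendix
\boldmath
\section{Angular Distribution of $B^0_s\to\mu^+\mu^-K^+K^-$}\label{app}
\unboldmath
We use the transversity angles $(\theta,\varphi,\psi)$ of Ref.~\cite{DDF} and the
vector notation of Ref.~\cite{Azfar}. In the dimuon rest frame, the $\mu^+$ moves
along $\bv n=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$. The
hadronic currents that couple to the vector and axial muon currents are $G\bv v$
and $G\bv x$. For a $B^0_s$, we have $\bv v=(V_0,V_\parallel,iV_\perp)$ and
$\bv x=(X_0,X_\parallel,iX_\perp)$, and
\begin{equation}
G={\rm diag}\left(\cos\psi,\;-\frac{\sin\psi}{\sqrt2},\;
\frac{\sin\psi}{\sqrt2}\right).
\end{equation}
A general state $g$ is described by the corresponding linear combinations.

A massless muon pair of helicity $h=\pm1$ is produced with the amplitude
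$\boldsymbol\varepsilon_h\cdot G(\bv v+h\bv x)$, where
\begin{equation}
\varepsilon_h^a\varepsilon_h^{b*}=
\tfrac12\left(\delta^{ab}-n^an^b-ih\,\epsilon^{abc}n^c\right)
\end{equation}
and a conventional sign has been absorbed into $\bv x$. The sum over $h$ gives the
distribution
\begin{equation}\label{W}
W=|G\bv v\times\bv n|^2+|G\bv x\times\bv n|^2
+2\,\bv n\cdot\im(G\bv v\times G\bv x^*).
\end{equation}
On the peak only the first term survives. It contains the six standard angular
functions \cite{DDF,FFM}, whose coefficients are the $\re(v_av_b^*)$.

The last term is the only one that is odd in $\bv n$. With
$\bv w=\im(\bv v\times\bv x^*)$, it equals
\begin{equation}
W_{\rm odd}=-w_1n_1\sin^2\psi+\frac{\sin2\psi}{\sqrt2}\,(w_2n_2-w_3n_3).
\end{equation}
These three functions are orthogonal to one another and to the even terms, so each
component of $\bv w$ is an angular moment. Explicitly,
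\begin{equation}
\begin{split}
w_1&=-\re(V_\parallel X_\perp^*+V_\perp X_\parallel^*),\\
w_2&=\re(V_0X_\perp^*+V_\perp X_0^*),\\
w_3&=\im(V_0X_\parallel^*-V_\parallel X_0^*).
\end{split}
\end{equation}
Up to constant factors, they are the coefficients $J_{6s}$, $J_5$ and $J_7$ of
Ref.~\cite{DGV}.

For massive muons, the vector--axial part of the lepton tensor is still
proportional to $\epsilon^{\mu\nu\alpha\beta}p_{+\alpha}p_{-\beta}$, so
$W_{\rm odd}$ is only multiplied by the muon velocity. A $K^+K^-$ $S$ wave has
both hadronic currents along the first axis and hence no odd term of its own. Its
interference with the $P$ wave changes sign under $K^+\leftrightarrow K^-$, and
therefore does not contribute to the moments $\bv w$.

In the model of Section~\ref{ssec:stat}, $\bv v$ and $\bv x$ are proportional to
$\bv e=(1/\sqrt2,-1/2,-i/2)$, and we define $E=|G\bv e\times\bv n|^2$ and
$O=\bv n\cdot\im(G\bv e\times G\bv e^*)$. The real and imaginary parts of $G\bv e$
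are orthogonal, with squared lengths
$\ell_1^2=\frac12\cos^2\psi+\frac18\sin^2\psi$ and $\ell_2^2=\frac18\sin^2\psi$.
The averages of $E$, $O^2$ and $O^2E$ over $\bv n$ are
\begin{equation}
\tfrac23(\ell_1^2+\ell_2^2),\qquad\tfrac43\ell_1^2\ell_2^2,\qquad
\tfrac{16}{15}\ell_1^2\ell_2^2(\ell_1^2+\ell_2^2).
\end{equation}
A further average over $\cos\psi$ gives
\begin{equation}\label{averages}
\langle E\rangle=\frac29,\qquad\langle O^2\rangle=\frac1{45},\qquad
\langle O^2E\rangle=\frac1{175}.
\end{equation}

\end{document}
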